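\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\wh}{\widehat}
\newcommand{\n}[1]{\Vert #1\Vert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of sharp Strichartz estimates]
{A short proof of the sharp Strichartz estimates on quadratic irrational tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Liang, Shen and Wang: for nonzero
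integers $a,b$, the $L^4$ Strichartz estimate on $\T^2$ for the symbol
$ak_1^2+bk_2^2$ loses exactly $N^{1/4}$ if $-ab$ is a square, and exactly
$(\log N)^{1/4}$ otherwise. The lossless short-time estimates come out of the
same argument. To get the logarithm, we split the frequencies into residue
classes modulo one fixed prime, apply the Cauchy--Schwarz inequality twice,
and iterate. No incidence geometry is used, and elliptic and hyperbolic
symbols are treated together.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Elliptic and hyperbolic flows on rectangular tori}
The aim of this paper is to explain, by an elementary argument, the arithmetic
dichotomy for periodic Strichartz estimates found by Liang--Shen--Wang
\cite{LSW}.

Consider the equations $i\partial_tu+(\partial_{y_1}^2\pm\partial_{y_2}^2)u=0$
on a rectangular torus whose aspect ratio has a rational square. These are the
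rational tori, together with those called quadratic irrational in \cite{LSW}.
After space and time are rescaled, the solution operator on
$\T^2=(\R/2\pi\Z)^2$ takes the form
\[
 S(t)\phi(x)=\sum_{k\in\Z^2}\wh\phi(k)e^{i(k\cdot x-t\omega(k))},
 \qquad \omega(k)=ak_1^2+bk_2^2,\qquad a,b\in\Z\setminus\{0\}.
\]
We write $P_{\le N}$ for the Fourier projection onto $A_N=[-N,N]^2\cap\Z^2$.

\begin{definition}[Square and nonsquare cases]
Following \cite{LSW}, we speak of the \emph{square case} when $-ab$ is the
square of an integer, and of the \emph{nonsquare case} when it is not. We put
$\Theta(N)=N$ in the first case and $\Theta(N)=\log N$ in the second.
\end{definition}

\subsection{Background and motivation}
For $(a,b)=(1,1)$, Bourgain \cite{Bo} proved the $L^4$ estimate with a loss
of $N^\varepsilon$, and Bourgain--Demeter \cite{BD} extended it to all flat
tori. On the square torus a loss of $(\log N)^{1/4}$ is unavoidable
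\cite{Bo,TT,Ki}. Herr--Kwak \cite{HK} proved the matching upper bound, in the
stronger form of a lossless estimate up to time $1/\log N$. For
$(a,b)=(1,-1)$, Wang \cite{Wa} showed that the sharp loss is $N^{1/4}$.

Liang--Shen--Wang \cite{LSW} settled all integral pairs $(a,b)$, the main new
case being that of hyperbolic symbols such as $k_1^2-2k_2^2$. Their proof
adapts that of Herr--Kwak. It combines the Szemer\'edi--Trotter theorem, a
decomposition into level sets, an iterated removal of points lying on two rich
lines, and a case analysis of rectangles by the types of their vertices. The
same scheme is applied to positive definite integral forms in \cite{PD}.

More recently, Lai--Xu \cite{LX} and Oliveira--Ramos \cite{OR} found a short
variational proof of the elliptic estimate on a fixed time interval. Wei
\cite{We} obtains that estimate on the square torus from a subcritical one. To
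our knowledge, incidence geometry has remained the only route to the
hyperbolic nonsquare case and to the lossless estimate up to time $1/\log N$.

\subsection{Main results}
We state the estimates, describe the proof, and then compare it with earlier
ones. Implicit constants depend only on $a$ and $b$.

\subsubsection{Sharp estimates}
Let $K(N,T)$ be the least constant such that
\[
 \n{S(t)P_{\le N}\phi}_{L^4([0,T]\times\T^2)}^4\le K(N,T)\,\n{\phi}_{L^2(\T^2)}^4
 \qquad\text{for all }\phi\in L^2(\T^2).
\]
The next two theorems contain \cite[Theorems 1.3 and 1.4]{LSW}, including
their sharpness.

\begin{theorem}[Sharp $L^4$ dichotomy]\label{thm:fixed}
For all $a,b\in\Z\setminus\{0\}$ and $N\ge2$, we have
$K(N,2\pi)\sim\Theta(N)$.
\end{theorem}

\begin{theorem}[Sharp short-time estimates]\label{thm:short}
For all $a,b\in\Z\setminus\{0\}$, $N\ge2$ and $0<T\le2\pi$,
\begin{equation}\label{equ:main}
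 T\,\Theta(N)\lesssim K(N,T)\lesssim1+T\,\Theta(N).
\end{equation}
In particular, the estimate is lossless exactly when $T\lesssim1/\Theta(N)$.
\end{theorem}

Theorem~\ref{thm:fixed} is the case $T=2\pi$ of Theorem~\ref{thm:short}.
In \cite{LSW}, the short-time estimate is the linear input for small-mass
global well-posedness of the cubic equation. We do not revisit that deduction.

\subsubsection{Descent modulo a prime}
The $L^4$ norm is controlled by a weighted count $R(f)$ of lattice
parallelograms whose sides are orthogonal for the form $\omega$, where
$f=|\wh\phi|$. We call them rectangles. In the nonsquare case there is a prime
$p$ modulo which any two orthogonal primitive vectors are linearly
independent. One Cauchy--Schwarz inequality then makes one side of the
rectangle divisible by $p$, and a second does the same for the other side.
With suitable weights, neither step loses a constant factor. The result is
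\[
 R(f)\le\sum_{c}R(g_c)+2p^2\n{f}_{\ell^2}^4,
 \qquad \sum_c\n{g_c}_{\ell^2}^4=\n{f}_{\ell^2}^4,
\]
where $g_c$ is a multiple of the restriction of $f$ to the class $c$ modulo
$p$. Each class is a copy of $\Z^2$ in which the frequency box is $p$ times
smaller, so the iteration stops after $O(\log N)$ steps. This recursion,
Proposition~\ref{prop:descent}, replaces all of the incidence geometry. The
only outside result we quote is the existence of $p$, a textbook consequence
of quadratic reciprocity.

\subsubsection{Comparison with earlier proofs}
The arguments of \cite{LX,OR} apply the second derivative test to the fourth
moment minus a multiple of the entropy. They work for arbitrary real
frequencies and yield sharp decoupling, which our argument does not. However,
they split the Euclidean inner product along the two sides of a rectangle and
discard the resulting squares. For an indefinite form, one of the two terms
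has the wrong sign. The descent does not see the signature. It also gives the
short-time estimate with no further counting, since it allows a weight on the
rectangles.

Several ingredients are borrowed. The reduction to counting by a Fej\'er
kernel is from Herr--Kwak \cite{HK}, as is the observation that nearly
resonant terms are controlled by rectangles weighted with the reciprocal of a
greatest common divisor. Wang--Xiong \cite{WX} use a recursion with
coefficient exactly one, weighted by local masses. Theirs localizes in
Euclidean discs and relies on Szemer\'edi--Trotter for the error term.
Induction on congruence classes is familiar from efficient congruencing
\cite{Wo} and from its relatives in discrete restriction \cite{GLY,DFGGL,WG}.
Finally, for a single pair of directions, our two steps amount to the
Bhatia--Kittaneh inequality $\n{M}_{S^4}^2\le\sum_{i,j}\n{M_{ij}}_{S^4}^2$ for
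Schatten norms of block matrices \cite{BK}. That inequality cannot simply be
summed over directions, because a one-point rectangle is counted in every
direction. We avoid this by removing the degenerate rectangles between the two
steps.

\subsection{Organization of the paper}
Section~\ref{section:prelim} fixes the notation and chooses the prime.
Section~\ref{section:Strichartz} contains the whole proof of
Theorem~\ref{thm:short}. Appendix~\ref{appendix:support}, which that proof
does not use, replaces $\log N$ by the logarithm of the number of frequencies.

\section{Preliminaries}\label{section:prelim}

\subsection{Fourier and resonance notation}
With our convention, $\n{\phi}_{L^2}=2\pi\n{\wh\phi}_{\ell^2}$. Put
$B(u,v)=au_1v_1+bu_2v_2$. Since
$\omega(\xi)-\omega(\xi+u)-\omega(\xi+v)+\omega(\xi+u+v)=2B(u,v)$,
every trigonometric polynomial $\phi$ satisfies
\begin{equation}\label{equ:expand}
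 \int_{\T^2}|S(t)\phi|^4\,dx=(2\pi)^2\sum_{\xi,u,v\in\Z^2}
 \wh\phi(\xi)\,\overline{\wh\phi(\xi+u)}\,\overline{\wh\phi(\xi+v)}\,
 \wh\phi(\xi+u+v)\,e^{-2itB(u,v)}.
\end{equation}
Below, $f,g,h$ are finitely supported nonnegative functions on $\Z^2$, and
$\n{f}$ is the $\ell^2$ norm. We set
\[
 \Lambda_f(u,v)=\sum_{\xi\in\Z^2}f(\xi)f(\xi+u)f(\xi+v)f(\xi+u+v).
\]
This is symmetric in $u$ and $v$, and
\begin{equation}\label{equ:trivial}
 \Lambda_f(u,v)\le\Lambda_f(u,0),\qquad \sum_{u\in\Z^2}\Lambda_f(u,0)=\n{f}^4,
\end{equation}
where the inequality is Cauchy--Schwarz.

\subsection{Orthogonal directions}
Let $\cD$ contain one vector from each pair $\pm w$ of primitive vectors in
$\Z^2$. Every nonzero lattice vector is uniquely $mw$ with $w\in\cD$ and
$m\in\Z\setminus\{0\}$. As $B$ is symmetric, integral and nondegenerate, there
is an involution $w\mapsto w^\perp$ of $\cD$ such that
\[
 \{v\in\Z^2:B(w,v)=0\}=\Z w^\perp.
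\]

\begin{lemma}[Choice of the prime]\label{lemma:prime}
In the nonsquare case there is an odd prime $p$ such that, for every
$w\in\cD$, the vectors $w$ and $w^\perp$ form a basis of $(\Z/p\Z)^2$.
\end{lemma}

\begin{proof}
An integer that is not a square is a quadratic nonresidue modulo infinitely
many primes \cite[Chapter 5, Theorem 3]{IR}. Take such an odd prime $p\nmid ab$
for the integer $-ab$. Both $w$ and $w^\perp$ are nonzero modulo $p$, being
primitive. If $w\equiv\lambda w^\perp$, then
$B(w,w)\equiv\lambda B(w,w^\perp)=0$, and so $(aw_1)^2\equiv-ab\,w_2^2$. This
forces $w_2\equiv0$ and then $w_1\equiv0$, a contradiction.
\end{proof}

For instance, $p=3$ works for both $k_1^2+k_2^2$ and $k_1^2-2k_2^2$.

\section{Sharp Strichartz estimates}\label{section:Strichartz}

\subsection{Counting input}\label{section:counting}
In this subsection we are in the nonsquare case, and $p$ is the prime of
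Lemma~\ref{lemma:prime}.

A \emph{weight} is an even function $\psi:\Z\to[0,1]$ such that
$\sum_{i,j}\psi(j-i)d_id_j\ge0$ for every finitely supported real sequence
$d$. We need two weights, the constant $1$ and
\[
 \psi_0(m)=\frac1{1+|m|}=\int_0^1r^{|m|}\,dr.
\]
The latter is a weight because $m\mapsto r^{|m|}$ is the sequence of Fourier
coefficients of the Poisson kernel, which is positive. The weighted count of
rectangles with nonzero first side is
\[
 R_\psi(f)=\sum_{w\in\cD}\ \sum_{m\ne0}\ \sum_{n\in\Z}\psi(m)\,\Lambda_f(mw,nw^\perp).
\]

\begin{lemma}[Cauchy--Schwarz along a direction]\label{lemma:CS}
Let $\psi$ be a weight and $z\in\Z^2\setminus\{0\}$. Let
$\rho:\Z^2\to[0,\infty)$ be $p\Z^2$-periodic, with
$\sum_{j=0}^{p-1}\rho(\xi+jz)\le1$ for all $\xi$. If $d:\Z^2\to\R$ is finitely
supported and $D=\sqrt\rho\,d$, then
\[
 \sum_{n\in\Z}\psi(n)\sum_\xi D(\xi)D(\xi+nz)
 \le\sum_{n\in p\Z}\psi(n)\sum_\xi d(\xi)d(\xi+nz).
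\]
\end{lemma}

\begin{proof}
Both sides split over the cosets of $\Z z$. Fix one and identify it with $\Z$.
Then $\n{d}_\psi=(\sum_{i,j}\psi(j-i)d_id_j)^{1/2}$ is a seminorm. Let
$d^{(r)}$ be the restriction of $d$ to $r+p\Z$, on which $\rho$ has a constant
value $\rho_r$. Since $\sum_{r=0}^{p-1}\rho_r\le1$,
\[
 \n{D}_\psi^2\le\Big(\sum_{r=0}^{p-1}\sqrt{\rho_r}\,\n{d^{(r)}}_\psi\Big)^2
 \le\sum_{r=0}^{p-1}\n{d^{(r)}}_\psi^2
 =\sum_{i\equiv j\ (\mathrm{mod}\ p)}\psi(j-i)d_id_j.\qedhere
\]
\end{proof}

\begin{proposition}[Descent]\label{prop:descent}
Given $f$, there are nonnegative multiples $g_c$ of the functions
$\xi\mapsto f(c+p\xi)$, where $c\in\{0,\dots,p-1\}^2$, such that
$\sum_c\n{g_c}^4=\n{f}^4$ and, for every weight $\psi$,
\begin{equation}\label{equ:descent}
 R_\psi(f)\le\sum_cR_{\psi(p\,\cdot)}(g_c)+2p^2\n{f}^4.
\end{equation}
\end{proposition}

\begin{proof}
By homogeneity we may assume $\n{f}=1$. With the convention $0/0=0$, put
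\[
 \mu(\xi)=\sum_{\eta\in\xi+p\Z^2}f(\eta)^2,\qquad
 g=f/\mu^{1/4},\qquad g_c(\xi)=g(c+p\xi).
\]
Then $\n{g_c}^2=\mu(c)^{1/2}$. Hence $\sum_c\n{g_c}^4=1$ and
$\n{g}^2=\sum_c\mu(c)^{1/2}\le p$.

Fix $w\in\cD$. Abbreviate $\Lambda_f(mw,nw^\perp)$ to $f[m,n]$, and likewise
for other functions. Define
\[
 \nu(\xi)=\sum_{j=0}^{p-1}\mu(\xi+jw^\perp),\qquad
 \kappa=\mu/\nu,\qquad h=\nu^{1/4}g,
\]
so that $f=\kappa^{1/4}h$. The functions $\nu$ and $\kappa$ are
$p\Z^2$-periodic, $\nu$ is invariant under translation by $w^\perp$, and
\begin{equation}\label{equ:sums}
 \sum_{j=0}^{p-1}\kappa(\xi+jw^\perp)\le1,\qquad
 \sum_{i=0}^{p-1}\nu(\xi+iw)=1.
\end{equation}
The identity holds because, by Lemma~\ref{lemma:prime}, the points
$\xi+iw+jw^\perp$ meet each class modulo $p$ exactly once. In particular
$\nu\le1$, so $h\le g$.

First apply Lemma~\ref{lemma:CS} with the weight $1$, $z=w^\perp$ and
\[
 d(\xi)=h(\xi)h(\xi+mw),\qquad \rho(\xi)=\sqrt{\kappa(\xi)\kappa(\xi+mw)}.
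\]
The hypothesis on $\rho$ follows from \eqref{equ:sums} and
$\sqrt{st}\le(s+t)/2$. Here $D(\xi)=f(\xi)f(\xi+mw)$, so
\begin{equation}\label{equ:first}
 \sum_{n\in\Z}f[m,n]\le\sum_{n\in p\Z}h[m,n]\qquad\text{for every }m.
\end{equation}
Next apply it with the weight $\psi$, $z=w$,
$d(\xi)=g(\xi)g(\xi+nw^\perp)$ and $\rho=\nu$. The invariance of $\nu$ gives
$D(\xi)=h(\xi)h(\xi+nw^\perp)$, so
\begin{equation}\label{equ:second}
 \sum_{m\in\Z}\psi(m)h[m,n]\le\sum_{m\in p\Z}\psi(m)g[m,n]\qquad\text{for every }n.
\end{equation}
We use \eqref{equ:first} only for $m\ne0$, and \eqref{equ:second} only for
$n\ne0$. Since all terms are nonnegative, $\psi\le1$ and $h\le g$,
\begin{align*}
 \sum_{m\ne0}\sum_{n\in\Z}\psi(m)f[m,n]
 &\le\sum_{m\ne0}g[m,0]+\sum_{n\in p\Z\setminus\{0\}}\ \sum_{m\in\Z}\psi(m)h[m,n]\\
 &\le\sum_{m\ne0}g[m,0]+\sum_{n\ne0}g[0,n]
   +\sum_{m\ne0}\sum_{n\in\Z}\psi(pm)\,g[pm,pn].
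\end{align*}

Now sum over $w\in\cD$; note that $g$ does not depend on $w$. Each nonzero
lattice vector occurs once as $mw$ and once as $nw^\perp$. By
\eqref{equ:trivial}, each of the first two sums therefore contributes at most
$\n{g}^4\le p^2$. The third contributes $\sum_cR_{\psi(p\,\cdot)}(g_c)$,
because $\Lambda_g(pu,pv)=\sum_c\Lambda_{g_c}(u,v)$.
\end{proof}

\begin{corollary}[Rectangle counts]\label{cor:count}
If $f$ is supported in a translate of $\{0,\dots,p^L-1\}^2$, where $L\ge0$ is
an integer, then
\[
 R_1(f)\le2p^2L\n{f}^4\qquad\text{and}\qquad R_{\psi_0}(f)\le4p^2\n{f}^4.
\]
\end{corollary}

\begin{proof}
We induct on $L$. For $L=0$ both counts vanish. For $L\ge1$, translate the
support into $\{0,\dots,p^L-1\}^2$, which does not change the counts. Each
$g_c$ is then supported in $\{0,\dots,p^{L-1}-1\}^2$, and \eqref{equ:descent}
with $\psi=1$ gives the first bound. Since $p\ge3$, we have
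$\psi_0(pm)\le\frac12\psi_0(m)$ for $m\ne0$. Thus \eqref{equ:descent} also gives
$R_{\psi_0}(f)\le(\frac12\cdot4p^2+2p^2)\n{f}^4$.
\end{proof}

\subsection{The Strichartz estimates}
We prove the upper bound in \eqref{equ:main}. We may assume that
$f=|\wh\phi|$ is supported in $A_N$. The function
$F(t)=(\sin(t/2)/(t/2))^2$ is nonnegative, is at least $1/2$ on $[0,1]$, and
satisfies $\int_\R F(t)e^{-it\sigma}\,dt=2\pi\max\{1-|\sigma|,0\}$.
Integrating \eqref{equ:expand} against $F(t/T)$, we get
\begin{equation}\label{equ:osc}
 \n{S(t)\phi}_{L^4([0,T]\times\T^2)}^4\lesssim T\,\Sigma,
 \qquad \Sigma=\sum_{|B(u,v)|\le1/T}\Lambda_f(u,v).
\end{equation}

\subsubsection{The nonsquare case}
The terms with $u=0$ contribute $\n{f}^4$ to $\Sigma$. Fix $u=mw$ with
$w\in\cD$ and $m\ne0$, and put
$A(\sigma)=\sum_{\xi:\,B(w,\xi)=\sigma}f(\xi)f(\xi+u)$. For every $s\in\Z$,
\[
 \sum_{v:\,B(w,v)=s}\Lambda_f(u,v)=\sum_{\sigma\in\Z}A(\sigma)A(\sigma+s)
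 \le\sum_{\sigma\in\Z}A(\sigma)^2=\sum_{n\in\Z}\Lambda_f(mw,nw^\perp).
\]
The condition $|B(u,v)|=|ms|\le1/T$ allows at most
$1+2/(T|m|)\le1+4\psi_0(m)/T$ values of $s$. Summing over $w$ and $m$, we find
\begin{equation}\label{equ:Sigma}
 T\,\Sigma\le T\n{f}^4+TR_1(f)+4R_{\psi_0}(f).
\end{equation}
Corollary~\ref{cor:count} with $L=\lceil\log_p(2N+1)\rceil$ now gives
$T\,\Sigma\lesssim(1+T\log N)\n{f}^4$, as required.

\subsubsection{The square case}
By symmetry, at the cost of a factor $2$ we may restrict $\Sigma$ to
$|v|_\infty\le|u|_\infty$. Only vectors $u$ with $r=|u|_\infty\le2N$
contribute. If $r=0$, then $v=0$. Otherwise suppose, say, that $|u_1|=r$.
There are at most $3r$ choices of $v_2$, and for each of them the condition
$|au_1v_1+bu_2v_2|\le1/T$ leaves at most $1+2/(Tr)$ choices of $v_1$. So each
$u$ is paired with at most $6(N+1/T)$ vectors $v$. By \eqref{equ:trivial},
\[
 T\,\Sigma\le12(1+TN)\n{f}^4.
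\]
This completes the proof of the upper bound in \eqref{equ:main}.

\subsection{Sharpness of the estimates}
We use the known examples: a null line \cite{Wa} and a box \cite{Bo,TT,Ki}.
The interval $[0,2\pi]$ is covered by at most $4\pi/T$ translates of $[0,T]$,
and $S(t)$ is a unitary group commuting with $P_{\le N}$. Hence
$K(N,2\pi)\le(4\pi/T)K(N,T)$, and it suffices to show that
$K(N,2\pi)\gtrsim\Theta(N)$.

For a nonempty $E\subset A_N$, let $Q(E)$ be the number of triples $(\xi,u,v)$
with $B(u,v)=0$ and $\xi,\xi+u,\xi+v,\xi+u+v\in E$. Integrating
\eqref{equ:expand} over $[0,2\pi]$ with $\wh\phi=\mathbf 1_E$ gives
\[
 K(N,2\pi)\gtrsim Q(E)/(\#E)^2.
\]
Taking $E=\{0\}$ disposes of bounded $N$, so we assume that $N$ is large.

Suppose first that $-ab=s^2$ with $s\in\Z$. Then $z=(s,a)$ satisfies
$B(z,z)=0$. Let $J=\lfloor N/(3|z|_\infty)\rfloor$ and
$E=\{0,z,\dots,3Jz\}$. Every choice of $\xi,u,v\in\{0,z,\dots,Jz\}$ is counted
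in $Q(E)$. Thus $Q(E)/(\#E)^2\ge(J+1)/9\gtrsim N$.

In the nonsquare case, take $E=A_N$ and $M=N/(3\max\{|a|,|b|\})$. For a
primitive $w\in[1,M]^2$ and integers $1\le m,n\le M/|w|_\infty$, put
\[
 u=mw,\qquad v=n(-bw_2,aw_1).
\]
These pairs are distinct, satisfy $B(u,v)=0$ and have $u,v\in A_{N/3}$, so
they can be combined with any $\xi\in A_{N/3}$. Therefore
$Q(E)\gtrsim N^4\sum_w|w|_\infty^{-2}$. Every lattice point of $[1,M]^2$ is a
positive integer multiple of one of these $w$, whence
\[
 \zeta(2)\sum_w|w|_\infty^{-2}\ge\sum_{k\in[1,M]^2\cap\Z^2}|k|_\infty^{-2}
 =\sum_{1\le r\le M}\frac{2r-1}{r^2}\ge\log M.
\]
Thus $Q(E)/(\#E)^2\gtrsim\log N$. Theorems~\ref{thm:fixed} and~\ref{thm:short}
are proved.\qed

\appendix

\section{Dependence on the number of frequencies}\label{appendix:support}
The incidence method bounds the loss in terms of the cardinality of the
Fourier support; see \cite{HK} and \cite[Remark 3.9]{LSW}. The descent does so
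too, if its error term is estimated more carefully. For $f\ne0$, let
\[
 H(f)=\sum_{\xi}\frac{f(\xi)^2}{\n{f}^2}\log\frac{\n{f}^2}{f(\xi)^2}
 \le\log\#\operatorname{supp}f
\]
be the entropy of $f^2/\n{f}^2$, with the sum taken over the support, and put
$H(0)=0$. Entropy bounds for elliptic symbols appear in \cite{WX,LX,OR}, and
summing the errors of a recursion by entropy is an idea of \cite{WX}.

\begin{proposition}[Entropy bound]
In the nonsquare case, $R_1(f)\le p^2H(f)\n{f}^4$. Consequently, for every
trigonometric polynomial $\phi$ and $0<T\le2\pi$,
\[
 \n{S(t)\phi}_{L^4([0,T]\times\T^2)}^4
 \lesssim\big(1+T\,H(|\wh\phi|)\big)\n{\phi}_{L^2}^4.
\]
\end{proposition}

\begin{proof}
Let $\n{f}=1$, and keep the notation from the proof of
Proposition~\ref{prop:descent}, with $\psi=1$. This time we retain the terms
with $m=0$ on both sides of \eqref{equ:second}, and we use $h[m,0]\le g[m,0]$
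only when $p\mid m$. This gives
\[
 \sum_{m\ne0}\sum_{n\in\Z}f[m,n]\le\sum_{m\ne0}\sum_{n\in\Z}g[pm,pn]
 +\sum_{m\notin p\Z}h[m,0]+\sum_{n\in p\Z\setminus\{0\}}\big(g[0,n]-h[0,n]\big).
\]
Put $G=(1-\mu)^{1/4}g$. If $\eta=\xi+mw$ with $p\nmid m$, then the class of
$\eta$ is not among those of the points $\xi+jw^\perp$. So
$\nu(\xi)\le1-\mu(\eta)$, and likewise $\nu(\eta)\le1-\mu(\xi)$. Hence
$h[m,0]\le G[m,0]$. If $p\mid n$, then $\nu\ge\mu$ and periodicity give
$g[0,n]-h[0,n]\le G[0,n]$.

As $w$ runs over $\cD$, the vectors $mw$ with $p\nmid m$ and $nw^\perp$ with
$n\in p\Z\setminus\{0\}$ list each nonzero lattice vector once. So
\eqref{equ:trivial} and Cauchy--Schwarz give
\[
 R_1(f)-\sum_cR_1(g_c)\le\n{G}^4
 =\Big(\sum_c\sqrt{\mu(c)(1-\mu(c))}\Big)^2
 \le p^2\sum_c\mu(c)\log\frac1{\mu(c)},
\]
where $0\log(1/0)=0$. Recall that $\n{g_c}^4=\mu(c)$. The chain rule for
entropy reads
\[
 H(f)=\sum_c\mu(c)\log\frac1{\mu(c)}+\sum_c\mu(c)H(g_c),
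\]
so the first claim follows by induction on $L$, as in
Corollary~\ref{cor:count}. The second follows from it, together with
\eqref{equ:osc}, \eqref{equ:Sigma} and the bound for $R_{\psi_0}$ in
Corollary~\ref{cor:count}, none of which depends on $N$.
\end{proof}

\end{document}
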